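\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tam}{\operatorname{Tam}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\begin{document}

\title[Extreme values of almost prime twists]{A short proof of extreme central $L$-values\\ for almost prime quadratic twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof, with a larger constant, of the theorem of Hua and Huang on large and small central $L$-values of almost prime quadratic twists of an elliptic curve. The proof needs neither the linear sieve nor Rankin's trick, and the small values come from the large ones by a reflection. The application to Tate--Shafarevich groups follows as before.
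\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The search for large central values in quadratic families goes back to unpublished work of Heath-Brown, which Hoffstein--Lockhart \cite{HL99} carried over to twists of modular forms. Soundararajan \cite{So08} introduced the resonance method, which produces both large and small values, and Gun--Kohnen--Soundararajan \cite{GKS24} applied it to such twists. For discriminants with boundedly many prime factors, Hoffstein--Luo \cite{HLuo97} proved nonvanishing, and Hua--Huang \cite{HH23} obtained extreme values by combining resonance with the linear sieve and the moment formulas of Radziwi{\l\l}--Soundararajan \cite{RS15}. Our purpose is to prove the theorem of Hua and Huang more simply.

Fix an elliptic curve $E/\mathbb{Q}$ of conductor $N$ and root number $\epsilon_E$. Write $L(s,E)=\sum_{n\geq1} a(n)n^{-s}$, scaled so that the central point is $\frac12$ and $|a(p)|\leq2$. If $d$ is a fundamental discriminant prime to $2N$ and $\chi_d=(\frac{d}{\cdot})$, then the twist $E_d$ has the $L$-function
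\[
 L(s,E_d)=\sum_{n\geq1}a(n)\chi_d(n)n^{-s}
\]
and the root number $\epsilon_E\chi_d(-N)$. By Waldspurger's theorem, $L(\frac12,E_d)\geq0$; see \cite[\S1]{RS15}. Put $N_0=[8,N]$. For a sign $\epsilon$ and a reduced class $a\bmod N_0$ with $a\equiv1\pmod 4$, put
\[
 \Omega(a,\epsilon)=\{d \text{ a fundamental discriminant}:\ d\equiv a \!\!\pmod{N_0},\ \epsilon d>0\}.
\]
The root number is constant on this set, and we fix $a$ and $\epsilon$ for which it equals $1$. As usual, $\omega(d)$ counts the primes dividing $d$.

\begin{theorem}\label{thm:main}
Fix an integer $W\geq20$ and put $\theta=\frac{W-19}{14W}$. As $X\to\infty$,
\[
 \max_{\substack{d\in\Omega(a,\epsilon)\\ \frac12X\leq|d|\leq\frac52X\\ \omega(d)\leq W}}L\Big(\frac12,E_d\Big)
 \geq\exp\bigg(\big(2\sqrt{\theta}+o(1)\big)\sqrt{\frac{\log X}{\log\log X}}\bigg)
\]
and
\[
 \min_{\substack{d\in\Omega(a,\epsilon)\\ \frac12X\leq|d|\leq\frac52X\\ \omega(d)\leq W}}L\Big(\frac12,E_d\Big)
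 \leq\exp\bigg(-\big(2\sqrt{\theta}+o(1)\big)\sqrt{\frac{\log X}{\log\log X}}\bigg).
\]
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{HH23} is this statement with the smaller number $\frac{W-19.73}{22W+12}$ in place of $\theta$, so it follows for every $W\geq20$. For the maximum over negative discriminants, Hua \cite{Hua26} has recently reached $W\geq5$, with a better constant than ours. He keeps the scheme of \cite{HH23} and adds Richert's weights and a sharper first moment due to Hamdar--Leung \cite{HaL26}. We do not recover that result. Under the generalized Riemann hypothesis, Dong--Li \cite{DL26} obtain still smaller values with $|d|$ prime.
\end{remark}

The reason for bounding $\omega(d)$ in \cite{HH23} is to control Tamagawa numbers. Let $\Omega(E_d)$ be the real period and $\Tam(E_d)$ the Tamagawa product of $E_d$. When $L(\frac12,E_d)\neq0$, the Birch--Swinnerton-Dyer conjecture identifies
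\[
 S(E_d)=L\Big(\frac12,E_d\Big)\frac{|E_d(\mathbb{Q})_{\mathrm{tors}}|^2}{\Omega(E_d)\Tam(E_d)}
\]
with the order of the Tate--Shafarevich group $\Sh(E_d)$. The application given in \cite{HH23} inherits the new constant.

\begin{theorem}\label{thm:sha}
For $W$ and $\theta$ as in Theorem \ref{thm:main},
\[
 \max_{\substack{d\in\Omega(a,\epsilon)\\ \frac12X\leq|d|\leq\frac52X\\ \omega(d)\leq W}}S(E_d)
 \geq\sqrt X\exp\bigg(\big(2\sqrt{\theta}+o(1)\big)\sqrt{\frac{\log X}{\log\log X}}\bigg).
\]
Under the Birch--Swinnerton-Dyer conjecture in analytic rank zero, $|\Sh(E_d)|$ attains the same size.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:sha} from Theorem \ref{thm:main}]
We have $\Omega(E_d)\asymp_E|d|^{-1/2}$ and $\Tam(E_d)\ll_E4^{\omega(d)}$; see \cite[\S\S1 and 5]{RS15}. Hence $S(E_d)\gg_{E,W}\sqrt X\,L(\frac12,E_d)$ for the $d$ in question.
\end{proof}

In \cite{HH23} there are two resonators, each averaged with and without the $L$-value. The resulting congruence sums are evaluated by Rankin's trick, uniformly in the modulus. Their densities depend on the resonator, and are checked against the hypothesis of the linear sieve \cite[Theorem 11.13]{FI10}, whose upper and lower bounds are both applied. We make four changes.
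\begin{enumerate}[(i)]
\item When $p\mid d$, we replace the value $\chi_d(p)=0$ by the mean of $\chi_d(p)$ over the $d$ prime to $p$. The main terms of the congruence sums then factor exactly, with a density that does not involve the resonator (Lemma \ref{lem:congruence}).
\item Only a lower bound for one resonator sum is now needed, and we may lose a factor $\log X$ in it. Markov's inequality gives such a bound (Lemma \ref{lem:resonator}).
\item The weight for small values is a reflection of the weight for large values, and requires no further estimate.
\item No sieve theorem is quoted. Almost primes are found by averaging the number of prime factors against a single square (Lemma \ref{lem:sieve}).
\end{enumerate}
Besides nonnegativity, we quote only the two moment formulas of \cite{RS15} and the prime number theorem for $a(p)^2$. These are also taken without proof in \cite{HH23}, and nothing proved in \cite{HH23} is used.

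Several of the tools are borrowed. The resonator coefficients are Soundararajan's \cite{So08}, with the factor $a(p)$ as in \cite{GKS24,HH23}. Their sum is bounded by the usual Cauchy--Schwarz argument, as in \cite{HaL26}, and this accounts for much of the gain in the constant. Reading them as a probability measure is also known; see for example \cite{DL26}. Counting prime factors against a square is Selberg's method \cite{Se91} (see also \cite{HB97}), and the orthogonal form of his weights is classical. Multilinear extension from the vertices of a cube is standard in the analysis of Boolean functions \cite{OD14}. We have not seen (i) or (iii) used in the resonance method.

In \S\ref{sec:prelim} we state the quoted results and prove the lemma on almost primes. In \S\ref{sec:proof} we construct the weights and deduce Theorem \ref{thm:main}.

\section{Notation and preliminary results}\label{sec:prelim}

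Fix a smooth function $\Phi\geq0$ that vanishes outside $[\frac12,\frac52]$ and equals $1$ on $[1,2]$. From now on $X$ is large, and $d$ runs over the elements of $\Omega(a,\epsilon)$ with $\frac12X\leq|d|\leq\frac52X$. Implied constants may depend on $E$, $W$, $\Phi$ and an arbitrarily small $\varepsilon>0$. We compare the two nonnegative weights
\[
 \nu_0(d)=\Phi\Big(\frac{|d|}{X}\Big),\qquad \nu_1(d)=L\Big(\frac12,E_d\Big)\Phi\Big(\frac{|d|}{X}\Big).
\]
For $p\nmid N_0$, put $\Delta_p=(1+1/p)^2-a(p)^2/p>0$ and
\[
 g_0(p)=\frac1{p+1},\qquad \beta_0(p)=0,\qquad
 g_1(p)=\frac{\Delta_p}{p+1+\Delta_p},\qquad \beta_1(p)=\frac{a(p)\sqrt p}{p+1}.
\]
Set $g_j(p)=0$ for $p\mid N_0$, and extend these functions multiplicatively to square-free integers. Since $|a(p)|\leq2$, we have
\begin{equation}\label{eq:local}
 0\leq g_j(p)<1,\qquad g_j(p)=\frac1p+O\Big(\frac1{p^2}\Big),\qquad |\beta_j(p)|\leq1.
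\end{equation}

\begin{lemma}[{\cite[Propositions 1 and 2]{RS15}}]\label{lem:RS}
For $j\in\{0,1\}$ there is a constant $C_j>0$ such that, if $u\ell\leq X^{1/4}$ is square-free and $(u,N_0)=1$, then
\[
 \sum_{d:\ \ell\mid d}\nu_j(d)\chi_d(u)
 =C_jX\,g_j(\ell)\beta_j(u)\prod_{p\mid u}\big(1-g_j(p)\big)+O\big(X^{\frac78+\varepsilon}u^{\frac38}\ell^{\frac14}\big).
\]
\end{lemma}

We explain the change of notation. If $(\ell,N_0)>1$, both the sum and the main term vanish. Otherwise the case $j=0$ is Proposition 1 of \cite{RS15}, which has the smaller error $O(X^{1/2+\varepsilon}u^{1/2})$. For $j=1$, Proposition 2 there has the main term $C_1Xa(u)u^{-1/2}\mathsf g(u)\mathsf h(\ell)/\ell$ with $\mathsf g$ and $\mathsf h$ multiplicative. The Euler factors in \cite[\S10]{RS15} give
\[
 \mathsf g(p)=\frac{p}{p+1+\Delta_p},\qquad \mathsf g(p^2)=\frac{p+1}{p+1+\Delta_p},
\]
and the identity $\one_{p\mid d}=1-\chi_d(p^2)$ forces $\mathsf h(p)/p=1-\mathsf g(p^2)=g_1(p)$. The same values are recorded in \cite[\S2]{Hua26}.

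\begin{lemma}[{\cite[Lemma 3]{RS15}}]\label{lem:PNT}
As $x\to\infty$, we have $\sum_{p\leq x}a(p)^2\log p\sim x$.
\end{lemma}

Put
\[
 y=\exp\big(\sqrt{\log X}\big),\qquad z=X^{\frac1{W-4}},
\]
and let $\cD$ be the set of $d$ that satisfy $\omega(d)\leq W$ and have no prime factor $p\leq y$. The next lemma shows that a well distributed weight puts a fair share of its mass on $\cD$.

\begin{lemma}\label{lem:sieve}
Let $g$ be $g_0$ or $g_1$, let $w(d)\geq0$, and let $B>0$. For square-free $\ell$ write $\sum_{d:\,\ell\mid d}w(d)=g(\ell)B+r_\ell$. If $\sum_{\ell\leq z^{3/2}}|r_\ell|\ll BX^{-\delta}$ for some fixed $\delta>0$, then
\[
 \frac{B}{\log X}\ll\sum_{d\in\cD}w(d)\ll B.
\]
\end{lemma}

\begin{proof}
The upper bound is the case $\ell=1$ of the hypothesis. For the lower bound, let $h$ be the multiplicative function supported on square-free integers with $h(p)=g(p)/(1-g(p))$. We use the standard estimate
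\begin{equation}\label{eq:H}
 H(x):=\sum_{k\leq x}h(k)=\kappa\log x+O(1)\quad(x\geq1),\qquad
 \kappa=\prod_p\big(1+h(p)\big)\Big(1-\frac1p\Big)>0.
\end{equation}
To see it, write $kh(k)=\sum_{n\mid k}f(n)$. By \eqref{eq:local}, $f(p)\ll1/p$, $f(p^2)\ll1$, and $f(p^i)=0$ for $i\geq3$. Thus $\sum_n|f(n)|n^{-2/3}$ converges, and $H(x)=\sum_{n\leq x}f(n)n^{-1}(\log(x/n)+O(1))$ gives \eqref{eq:H}.

Let $Q=z^{1/4}$. With $k$ and $\ell$ square-free, define
\[
 U_k(d)=\prod_{p\mid k}\Big(h(p)-\big(1+h(p)\big)\one_{p\mid d}\Big),\qquad
 \Lambda(d)=\sum_{k\leq Q}U_k(d)=\sum_{\ell\leq Q}\lambda_\ell\one_{\ell\mid d}.
\]
Here the $\lambda_\ell$ are obtained by multiplying out, so $|\lambda_\ell|\leq\prod_{p\leq Q}(1+h(p))\ll\log X$.

Let $\EE$ denote expectation in the model in which the events $p\mid d$ are independent and have probabilities $g(p)$. If $q$ is $1$ or a prime at most $z$, then opening the square gives
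\begin{equation}\label{eq:model}
 \sum_d w(d)\one_{q\mid d}\Lambda(d)^2=B\,\EE\big[\one_{q\mid d}\Lambda^2\big]
 +\sum_{\ell_1,\ell_2\leq Q}\lambda_{\ell_1}\lambda_{\ell_2}r_{[q,\ell_1,\ell_2]}.
\end{equation}
Each modulus $\ell=[q,\ell_1,\ell_2]$ is at most $z^{3/2}$ and arises from at most $\tau(\ell)^3\ll X^\varepsilon$ triples, where $\tau$ is the divisor function. So the remainders in \eqref{eq:model}, summed in absolute value over all $q$, are $o(B)$.

We have $\EE[U_p]=0$ and $\EE[U_p^2]=h(p)$. Hence the $U_k$ are orthogonal, and $\EE[\Lambda^2]=H(Q)$. On the event $p\mid d$ we have $U_{pk}=-U_k$ for $p\nmid k$, so these two terms of $\Lambda$ cancel whenever $pk\leq Q$. The surviving terms are independent of that event. Therefore
\[
 \EE\big[\one_{p\mid d}\Lambda^2\big]=g(p)\sum_{\substack{Q/p<k\leq Q\\ p\nmid k}}h(k)\leq g(p)\big(\kappa\log p+O(1)\big)
\]
by \eqref{eq:H}, both for $p\leq Q$ and for $p>Q$. Let $\omega_x(d)$ count the primes $p\leq x$ dividing $d$. By \eqref{eq:model} and Mertens' estimates, for $2\leq x\leq z$ we get
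\begin{align*}
 \sum_dw(d)\Lambda(d)^2&=\kappa B\big(\log Q+O(1)\big),\\
 \sum_dw(d)\Lambda(d)^2\omega_x(d)&\leq\kappa B\big(\log x+O(\log\log X)\big).
\end{align*}

Since $z^{W-3}>\frac52X$, at most $W-4$ prime factors of $d$ exceed $z$. Thus $d\notin\cD$ implies $\omega_z(d)\geq5$ or $\omega_y(d)\geq1$, and
\[
 \sum_{d\in\cD}w(d)\Lambda(d)^2\geq\sum_dw(d)\Lambda(d)^2\Big(1-\frac{\omega_z(d)}5-\omega_y(d)\Big)
 \geq\Big(\frac14-\frac15+o(1)\Big)\kappa B\log z.
\]
On $\cD$ we have $\Lambda(d)\ll2^W\log X$, and the lower bound follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $M=X^\theta$. Let $\cP$ be the set of primes in $(\log X,y]$ and let $P$ be their product, so that $(P,N_0)=1$. For $x\in\mathbb{R}^{\cP}$ and $u\mid P$, write $x(u)=\prod_{p\mid u}x(p)$. We regard $\chi_d$, $\beta_0=0$ and $\beta_1$ as points of the cube $[-1,1]^{\cP}$. Call a real polynomial $F$ \emph{admissible} if
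\[
 F(x)=\sum_{\substack{u\mid P\\ u\leq M^2}}c(u)x(u),\qquad \sum_u|c(u)|\leq M,\qquad F\geq0\ \text{ on }[-1,1]^{\cP}.
\]
For $j\in\{0,1\}$, define one more point $\psi_{j,d}$ of the cube by
\[
 \psi_{j,d}(p)=\chi_d(p)+\beta_j(p)\one_{p\mid d}\qquad(p\in\cP).
\]
It equals $\chi_d$ when $d\in\cD$, but it has simpler congruence sums.

\begin{lemma}\label{lem:congruence}
If $F$ is admissible, $j\in\{0,1\}$, and $\ell\leq z^{3/2}$ is square-free, then
\[
 \sum_{d:\ \ell\mid d}\nu_j(d)F(\psi_{j,d})=g_j(\ell)\,C_jXF(\beta_j)+O\big(X^{\frac78+\varepsilon}M^{\frac74}\ell^{\frac14}\big).
\]
\end{lemma}

\begin{proof}
We omit the index $j$. Let $u\mid P$ with $u\leq M^2$, and put $v=u/(u,\ell)$. For $\ell\mid d$, multiplying out gives
\[
 \psi_d(u)=\sum_{k\mid v}\beta(u/k)\chi_d(k)\one_{(v/k)\mid d}.
\]
The number $v\ell$ is square-free and at most $X^{1/7+3/32}\leq X^{1/4}$. So Lemma \ref{lem:RS} applies to each pair $(k,\ell v/k)$, and yields
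\[
 \sum_{d:\ \ell\mid d}\nu(d)\psi_d(u)
 =CXg(\ell)\beta(u)\sum_{k\mid v}g(v/k)\prod_{p\mid k}\big(1-g(p)\big)
 +O\big(X^{\frac78+\varepsilon}u^{\frac38}\ell^{\frac14}\big).
\]
The sum over $k$ is $\prod_{p\mid v}\big(g(p)+1-g(p)\big)=1$. Now multiply by $c(u)$ and sum over $u$, using $\sum_u|c(u)|u^{3/8}\leq M^{7/4}$.
\end{proof}

\begin{lemma}\label{lem:mean}
If $F$ is admissible, $j\in\{0,1\}$, and $F(\beta_j)\geq1$, then, uniformly in $F$,
\[
 \frac{X}{\log X}F(\beta_j)\ll\sum_{d\in\cD}\nu_j(d)F(\chi_d)\ll XF(\beta_j).
\]
\end{lemma}

\begin{proof}
Take $w(d)=\nu_j(d)F(\psi_{j,d})\geq0$, $g=g_j$ and $B=C_jXF(\beta_j)\gg X$. By Lemma \ref{lem:congruence},
\[
 \sum_{\ell\leq z^{3/2}}|r_\ell|\ll X^{\frac78+\varepsilon}M^{\frac74}z^{\frac{15}8}
 =X^{1-\frac{W-19}{2W(W-4)}+\varepsilon}.
\]
As $W\geq20$, Lemma \ref{lem:sieve} applies. It gives the claim, because $\psi_{j,d}=\chi_d$ on $\cD$.
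\end{proof}

It remains to find admissible polynomials whose values at $0$ and at $\beta_1$ are far apart.

\begin{lemma}\label{lem:resonator}
There are admissible polynomials $F^+$ and $F^-$ such that
\[
 F^+(0)=F^-(\beta_1)=1,\qquad
 F^+(\beta_1)=F^-(0)\geq\exp\bigg(\big(2+o(1)\big)\sqrt{\frac{\log M}{\log\log X}}\bigg).
\]
\end{lemma}

\begin{proof}
In this proof $p$ runs over $\cP$, and $k,m,n$ run over divisors of $P$. Put $\gamma(p)=\beta_1(p)/(1+|\beta_1(p)|)$, which is $(1+o(1))a(p)/\sqrt p$ uniformly in $p$. Lemma \ref{lem:PNT} and partial summation give
\[
 A:=\sum_p\frac{\gamma(p)^2}{\log p}\sim\frac1{\log\log X},\qquad A':=\sum_p\gamma(p)^2\ll\log\log X.
\]
Define multiplicative functions $b$ and $t$ by
\[
 b(p)=\frac{\cL\gamma(p)}{\log p},\qquad t(p)=b(p)^2+2b(p)\gamma(p)\geq0,
\]
where $\cL>0$ is chosen so that
\begin{equation}\label{eq:L}
 \sum_pt(p)\log p=A\cL^2+2A'\cL=\log M-1.
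\end{equation}
Then $\cL\sim\sqrt{\log M\log\log X}$. Since $p>\log X$, we also have $b(p)^2\ll1/\log\log X$. Put
\[
 Z=\sum_{m\leq M}b(m)^2,\qquad F(x)=\frac1Z\sum_{m,n\leq M}b(m)b(n)\,x\Big(\frac{mn}{(m,n)^2}\Big).
\]
At the vertices $x\in\{\pm1\}^{\cP}$ we have $F(x)=Z^{-1}\big(\sum_{m\leq M}b(m)x(m)\big)^2\geq0$. As $F$ is affine in each variable, it is nonnegative on the whole cube. By Cauchy--Schwarz, $\big(\sum_{m\leq M}|b(m)|\big)^2\leq MZ$. Hence $F$ is admissible, and clearly $F(0)=1$.

Every term of $F(\gamma)$ is nonnegative, because $b(p)\gamma(p)\geq0$. For $k\leq M$, the terms with $[m,n]=k$ add up to $t(k)/Z$, since each prime factor of $k$ divides both of $m,n$, or only $m$, or only $n$. Thus $F(\gamma)\geq Z^{-1}\sum_{k\leq M}t(k)$.

Choose a divisor $k$ of $P$ at random, with probability $t(k)/\prod_p(1+t(p))$. Then $p\mid k$ has probability $t(p)/(1+t(p))\leq t(p)$, so by \eqref{eq:L} the mean of $\log k$ is at most $\log M-1$. By Markov's inequality, $k\leq M$ has probability at least $1/\log M$. Since $Z\leq\prod_p(1+b(p)^2)$, and $b(p)$ and $\gamma(p)$ are uniformly $o(1)$, we obtain
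\[
 F(\gamma)\geq\frac1{\log M}\prod_p\Big(1+\frac{2b(p)\gamma(p)}{1+b(p)^2}\Big)
 =\frac{\exp\big((2+o(1))\cL A\big)}{\log M}
 =\exp\bigg(\big(2+o(1)\big)\sqrt{\frac{\log M}{\log\log X}}\bigg).
\]

Finally, let $F^+$ and $F^-$ arise from $F$ by the respective substitutions
\[
 x(p)\mapsto\frac{x(p)}{1+|\beta_1(p)|}\qquad\text{and}\qquad x(p)\mapsto\frac{\beta_1(p)-x(p)}{1+|\beta_1(p)|}.
\]
Both have the form $x(p)\mapsto\sigma_p+\rho_px(p)$ with $|\sigma_p|+|\rho_p|\leq1$. Such a substitution maps the cube into itself. It also turns $x(u)$ into a combination of the $x(v)$ with $v\mid u$, whose coefficients have absolute sum at most $1$. So $F^\pm$ are admissible. By construction, $F^+(0)=F^-(\beta_1)=F(0)$ and $F^+(\beta_1)=F^-(0)=F(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $F^\pm$ from Lemma \ref{lem:resonator} and put $K=F^+(\beta_1)=F^-(0)\geq1$. Lemma \ref{lem:mean} applies to both polynomials and both values of $j$. In particular, $\cD$ is nonempty and the denominators below are positive. Since $\nu_1(d)=L(\frac12,E_d)\nu_0(d)$, we get
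\[
 \max_{d\in\cD}L\Big(\frac12,E_d\Big)\geq
 \frac{\sum_{d\in\cD}\nu_1(d)F^+(\chi_d)}{\sum_{d\in\cD}\nu_0(d)F^+(\chi_d)}\gg\frac K{\log X}
\]
and
\[
 \min_{d\in\cD}L\Big(\frac12,E_d\Big)\leq
 \frac{\sum_{d\in\cD}\nu_1(d)F^-(\chi_d)}{\sum_{d\in\cD}\nu_0(d)F^-(\chi_d)}\ll\frac{\log X}K.
\]
Here $\log K\geq(2\sqrt\theta+o(1))\sqrt{\log X/\log\log X}$, and the factors $\log X$ are absorbed by the $o(1)$. Every $d\in\cD$ lies in $\Omega(a,\epsilon)$ and satisfies $\frac12X\leq|d|\leq\frac52X$ and $\omega(d)\leq W$, so both assertions follow.
\end{proof}

\end{document}
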